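\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, colorlinks, plainpages]{hyperref}

\title[An explicit spray on a cubic hypersurface]
{An explicit dominating spray on a smooth cubic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kaliman and Zaidenberg that
smooth cubic hypersurfaces of dimension at least two are algebraically
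elliptic. A dominating spray is assembled from a single polynomial
formula. The only geometric inputs are Bertini's theorem and the
configuration of the $27$ lines on a cubic surface. The argument is the
same in all dimensions and in all characteristics.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

Dominating sprays were introduced by Gromov \cite{Gr} as a tool for
proving the Oka principle. This note concerns their algebraic
counterpart. Varieties, bundles and morphisms are defined over an
algebraically closed field $\kk$ of arbitrary characteristic.

A \emph{spray} $(E,p,s)$ on a smooth variety $X$ consists of a vector
bundle $p\colon E\to X$ and a morphism $s\colon E\to X$ which sends the
origin $0_x$ of each fiber $E_x$ to $x$. It is \emph{dominating} if for
all $x\in X$ the differential of $s|_{E_x}$ at $0_x$ maps onto $T_xX$.
A variety carrying a dominating spray is called \emph{elliptic}, see
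\cite[3.5A]{Gr}.

In characteristic zero, all smooth projective rational varieties are
elliptic by a theorem of Banecki \cite[Corollary 1.9]{Ba}; the uniformly
rational case was settled earlier in \cite{AKZ}. Kaliman and Zaidenberg
\cite[Theorem 1.1]{KZ} proved, again in characteristic zero, the
ellipticity of smooth cubic hypersurfaces of dimension $\ge2$. In view of
the Clemens--Griffiths theorem \cite{CG}, their result showed that an
elliptic projective variety need not be rational. For further irrational
examples see \cite{DKZ} and \cite{Za}.

The proof in \cite{KZ} treats surfaces separately, using their
rationality. In higher dimensions it has three stages. First, the lines
through a general point of the cubic are shown to span the tangent space;
this rests on the theory of lines on cubic threefolds. Next, birational
involutions carry these directions to a prescribed point and produce
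sprays defined near that point. Finally, Gromov's extension lemma and the
equivalence of ellipticity and subellipticity \cite{KZ1} yield a global
spray. A variant in \cite[Section 4]{KZ} replaces the first stage by a
parameterization of the cubic by an affine space, and keeps the other
two.

Our purpose is to dispense with all three stages. We prove the theorem in
the following form.

\begin{theorem}\label{mthm}
Let $X\subset\PP^{n+1}$, $n\ge2$, be a smooth cubic hypersurface. Then
$X$ is elliptic. More precisely, $X$ carries a dominating spray on the
bundle $\cO_X(-5)^{\oplus N}$ for some $N\le(n+1)(n+2)$.
\end{theorem}

The idea is to work at a point $x\in X$ with the lines $l\subset X$ that
are \emph{transversal} to the tangent hyperplane $\T_xX$. Such a line
gives a spray, defined on all of $X$ by formula \eqref{eq:spray} below,
which moves $x$ in the direction of the point $l\cap\T_xX$. If these
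directions failed to span $T_xX$, then some hyperplane in $\T_xX$ would
meet every line on $X$. This is already impossible for a cubic surface.
Neither a general point nor a local spray enters the argument.

\begin{remarks}$\,$

1. The curves along which our sprays move are the residual conics of
\cite[Proposition 3.7 and Remark 3.8]{KZ}. We parameterize a possibly
reducible conic as a parabola; Zaidenberg \cite[Lemma 1.9]{Za} does the
same to obtain local sprays on conic bundles. Multiplying the time by a
function that vanishes on the bad locus, and composing sprays, are
devices of Gromov \cite[3.5B and 1.3.B]{Gr}, see also \cite{KZ1}. Sprays
on sums of negative line bundles appear in \cite{FL}, and their
description by homogeneous maps of the affine cone appears in
\cite[Section 3.2]{KM}. No result of these papers is used below.

2. Xie \cite[Theorems 1.4 and 1.5]{Xie} uses residual conics to construct
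holomorphic sprays on complements of hyperplane sections in smooth
cubics. For surfaces he obtains domination from the $27$ lines, while in
higher dimensions he relies on the first two stages of \cite{KZ}. What we
add to these works is the global formula \eqref{eq:spray} and the
reduction of domination, at every point and in every dimension, to the
elementary Lemma \ref{lem:lines}.

3. For consequences of Theorem \ref{mthm} in characteristic zero,
including the ellipticity of punctured affine cones over $X$, we refer to
\cite[Section 1]{KZ}.
\end{remarks}

\section{A criterion of ellipticity}

Let $\PP(V)$ be the space of lines in a vector space $V$, let
$X\subset\PP(V)$ be a smooth projective variety, and let
$Y\subset V\setminus\{0\}$ be the punctured cone over $X$. The projection
$\pi\colon Y\to X$, $y\mapsto[y]$, identifies $T_{[y]}X$ with
$T_yY/\kk y$.

By a \emph{homogeneous spray of weight $d\ge0$} we mean a morphism
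$\sigma\colon Y\times\A^1\to Y$ such that
\[
\sigma(y,0)=y\quad\text{and}\quad
\sigma(\lambda y,\lambda^{-d}t)=\lambda\,\sigma(y,t)
\quad\text{for all }\lambda\in\kk^*.
\]
Its \emph{velocity} at $y$ is
$\dot\sigma(y)=\frac{\partial\sigma}{\partial t}(y,0)\in T_yY$.

\begin{lemma}\label{lem:criterion}
Let $\sigma_1,\ldots,\sigma_N$ be homogeneous sprays of weight $d$ such
that $y,\dot\sigma_1(y),\ldots,\dot\sigma_N(y)$ span $T_yY$ for every
$y\in Y$. Then $X$ carries a dominating spray on
$E=\cO_X(-d)^{\oplus N}$.
\end{lemma}

\begin{proof}
Define $\Sigma\colon Y\times\A^N\to Y$ by
\[
\Sigma(y,t)=\sigma_N(\ldots\sigma_2(\sigma_1(y,t_1),t_2)\ldots,t_N).
\]
Then $\Sigma(y,0)=y$ and
$\Sigma(\lambda y,\lambda^{-d}t)=\lambda\,\Sigma(y,t)$. The map
\[
Y\times\A^N\to E,\qquad
(y,t)\mapsto(t_1y^{\otimes d},\ldots,t_Ny^{\otimes d})\in E_{[y]},
\]
is a principal $\Gm$-bundle for the action
$(y,t)\mapsto(\lambda y,\lambda^{-d}t)$. Hence the invariant morphism
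$\pi\circ\Sigma$ descends to a spray $s\colon E\to X$. On the $i$th
coordinate axis of $E_{[y]}$ this spray is given by
$t_i\mapsto[\sigma_i(y,t_i)]$. So the image of the differential of
$s|_{E_{[y]}}$ at the origin contains the classes of all the
$\dot\sigma_i(y)$, and these span $T_yY/\kk y$.
\end{proof}

\section{Sprays on cubic hypersurfaces}

\begin{notation}
From now on $\dim V=n+2\ge4$, and $X\subset\PP(V)$ is a smooth
hypersurface defined by a cubic form $F$. We write $dF_y$ for the
differential of $F$ at $y\in V$. The expression $dF_y(w)$ is quadratic in
$y$ and linear in $w$, and
\begin{equation}\label{eq:taylor}
F(cy+w)=c^3F(y)+c^2\,dF_y(w)+c\,dF_w(y)+F(w)
\end{equation}
for $y,w\in V$ and $c\in\kk$. Since $X$ is smooth, for $y\in Y$ we have
$dF_y\neq0$ and $T_yY=\ker dF_y$.
\end{notation}

We need two classical facts, both valid in every characteristic. A
general hyperplane section of a smooth projective variety is smooth
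(Bertini's theorem, \cite[Theorem II.8.18]{Ha}). A smooth cubic surface
contains exactly $27$ lines, and each of them meets exactly $10$ of the
others, see \cite[Chapter IV]{Ma} and \cite[Section V.4]{Ha}.

The following lemma is a weak form of the known linear nondegeneracy of
the variety of lines on $X$ in its Pl\"ucker embedding, cf.\ \cite{AK}.
We prove it directly.

\begin{lemma}\label{lem:lines}
For every linear subspace $\Lambda\subset\PP(V)$ of codimension $2$ there
is a line on $X$ disjoint from $\Lambda$.
\end{lemma}

\begin{proof}
If $n>2$, take a general hyperplane $H$. Then $X\cap H$ is a smooth cubic
hypersurface in $H$, and $\Lambda\cap H$ has codimension $2$ in $H$. So by
induction we may assume that $X$ is a surface and $\Lambda$ is a line.

If $\Lambda\subset X$, then $\Lambda$ meets only $10$ of the other $26$
lines. Otherwise $\Lambda\cap X$ has at most three points. The lines on
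$X$ through a point $x$ are components of the plane cubic $X\cap\T_xX$,
so there are at most three of them. Thus $\Lambda$ meets at most $9$ of
the $27$ lines.
\end{proof}

Next we attach a spray to a line on $X$.

\begin{proposition}\label{prop:spray}
Let $a,b$ be a basis of a two-dimensional subspace $W\subset V$ with
$F|_W=0$. For $y\in V$ set
\[
D=dF_y(a)\quad\text{and}\quad z=dF_y(a)\,b-dF_y(b)\,a.
\]
Then there is a homogeneous spray $\sigma_{a,b}$ of weight $5$ such that
\[
\dot\sigma_{a,b}(y)\equiv D^2z \pmod{\kk y}
\quad\text{for every }y\in Y.
\]
\end{proposition}

\begin{proof}
Define polynomials $A,B,C$ in $y$ by
\[
dF_{\alpha a+\zeta z}(y)=A\alpha^2+B\alpha\zeta+C\zeta^2 .
\]
Since $z$ is quadratic in $y$, they are homogeneous of degrees $1,3,5$,
respectively. We have $z\in W$ and $dF_y(z)=0$. So for $y\in Y$ and
$w=\alpha a+\zeta z$, identity \eqref{eq:taylor} reads
\begin{equation}\label{eq:conic}
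F(cy+\alpha a+\zeta z)
=c\,\bigl(\alpha\,(Dc+A\alpha+B\zeta)+C\zeta^2\bigr).
\end{equation}
Put $\sigma_{a,b}(y,t)=cy+\alpha a+\zeta z$, where
\begin{equation}\label{eq:spray}
c=1-BDt+ACD^2t^2,\qquad \alpha=-CD^3t^2,\qquad \zeta=D^2t.
\end{equation}
Then $Dc+A\alpha+B\zeta=D$ and $\alpha D+C\zeta^2=0$. By
\eqref{eq:conic}, $F$ vanishes at $\sigma_{a,b}(y,t)$.

Let us check that $\sigma_{a,b}(y,t)\neq0$. If $Dt=0$, then
$\sigma_{a,b}(y,t)=y$. If $Dt\neq0$, then $a,z$ is a basis of $W$.
Moreover $y\notin W$, since otherwise $F|_W=0$ would give $dF_y(a)=0$.
Thus $y,a,z$ are linearly independent, and the coefficient $\zeta$ is
nonzero.

Therefore $\sigma_{a,b}$ is a morphism $Y\times\A^1\to Y$. In its
expansion
\[
\sigma_{a,b}(y,t)=y+t\,(D^2z-BDy)+t^2\,CD^2(Ay-Da)
\]
the coefficients of $1,t,t^2$ are homogeneous in $y$ of degrees $1,6,11$.
So it is a homogeneous spray of weight $5$ with the required velocity.
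\end{proof}

\begin{remark}
Formula \eqref{eq:spray} has the following origin. Let $D\ne0$. The plane
through $[y]$ and $l=\PP(W)$ has homogeneous coordinates $\alpha$,
$\zeta$ and $\beta=Dc+A\alpha+B\zeta$. By \eqref{eq:conic} it cuts $X$
along $l$ and the conic $\alpha\beta+C\zeta^2=0$. In the affine chart
$\beta=D$ this conic is the graph $\alpha=-C\zeta^2/D$, which
\eqref{eq:spray} parameterizes. Its tangent line at $[y]$ passes through
$[z]=l\cap\T_{[y]}X$. For $C=0$ the parabola becomes a line, so reducible
conics, and with them Eckardt points, need no separate treatment.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mthm}]
Consider the bivectors $a\wedge b\in\bigwedge^2V$ of all pairs $(a,b)$ as
in Proposition \ref{prop:spray}. Choose pairs whose bivectors form a basis
of the span of this set, and along with each chosen pair $(a,b)$ take
also $(b,a)$. We obtain a set $P$ of
$N\le2\binom{n+2}{2}=(n+1)(n+2)$ pairs. By Lemma \ref{lem:criterion} it is
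enough to show that, for each $y\in Y$, the vector $y$ and the velocities
$\dot\sigma_{a,b}(y)$, $(a,b)\in P$, span $\ker dF_y$.

Suppose they do not. Then they are all annihilated by a linear form $\xi$
on $V$ such that $dF_y$ and $\xi$ are linearly independent. The line
through two distinct points $[a]$ and $[b]$ is disjoint from the
codimension $2$ subspace $\Lambda=\{dF_y=\xi=0\}$ exactly when
\[
\omega(a,b):=dF_y(a)\,\xi(b)-dF_y(b)\,\xi(a)\neq0 .
\]
By Lemma \ref{lem:lines} this happens for some line on $X$. Since
$\omega(a,b)$ is linear in $a\wedge b$, it happens for some $(a,b)\in P$.
In particular, $dF_y(a)$ and $dF_y(b)$ are not both zero. Interchanging
$a$ and $b$ if necessary, we may assume that $D=dF_y(a)\neq0$. As
$\xi(y)=0$, Proposition \ref{prop:spray} gives
\[
\xi\bigl(\dot\sigma_{a,b}(y)\bigr)=D^2\,\xi(z)=D^2\,\omega(a,b)\neq0,
\]
contrary to the choice of $\xi$.
\end{proof}

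\begin{thebibliography}{DKZ}

\bibitem[AK]{AK} A.~B.~Altman and S.~L.~Kleiman,
\emph{Foundations of the theory of Fano schemes},
Compositio Math. \textbf{34} (1977), 3--47.

\bibitem[AKZ]{AKZ} I.~Arzhantsev, S.~Kaliman, and M.~Zaidenberg,
\emph{Varieties covered by affine spaces, uniformly rational varieties
and their cones}, Adv. Math. \textbf{437} (2024), 109449.

\bibitem[Ba]{Ba} J.~Banecki,
\emph{Retract rational varieties are uniformly retract rational},
arXiv:2411.17892.

\bibitem[CG]{CG} C.~H.~Clemens and P.~A.~Griffiths,
\emph{The intermediate Jacobian of the cubic threefold},
Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem[DKZ]{DKZ} A.~Dvorsky, S.~Kaliman, and M.~Zaidenberg,
\emph{Algebraic ellipticity of quartic double spaces}, arXiv:2610.07260.

\bibitem[FL]{FL} F.~Forstneri\v{c} and F.~L\'arusson,
\emph{Every projective Oka manifold is elliptic}, arXiv:2502.20028.

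\bibitem[Gr]{Gr} M.~Gromov,
\emph{Oka's principle for holomorphic sections of elliptic bundles},
J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Algebraic geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[KZ]{KZ} S.~Kaliman and M.~Zaidenberg,
\emph{Algebraic Gromov's ellipticity of cubic hypersurfaces},
arXiv:2402.04462.

\bibitem[KZ1]{KZ1} S.~Kaliman and M.~Zaidenberg,
\emph{Gromov ellipticity and subellipticity},
Forum Math. \textbf{36} (2024), 373--376.

\bibitem[KM]{KM} Y.~Kusakabe and T.~Miyazaki,
\emph{Meromorphic approximation of holomorphic maps into algebraically
elliptic projective varieties}, arXiv:2610.32384.

\bibitem[Ma]{Ma} Yu.~I.~Manin,
\emph{Cubic forms: algebra, geometry, arithmetic}, 2nd ed.,
North-Holland, 1986.

\bibitem[Xie]{Xie} S.-Y.~Xie,
\emph{Elliptic complements of cubic hypersurfaces}, arXiv:2608.02413.

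\bibitem[Za]{Za} M.~Zaidenberg,
\emph{Algebraic ellipticity of Fano threefolds with two conic bundle
structures}, arXiv:2611.28681.

\end{thebibliography}

\end{document}
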